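\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\title[Degenerate L\'evy-type operators]{Two-sided estimates of fundamental solutions for degenerate L\'evy-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider non-local operators of Kolmogorov type, among them the kinetic operator
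$$
\langle v,\nabla_w f\rangle+\langle b(t,v,w),\nabla_v f\rangle
+{\rm p.v.}\int_{\R^d}\big(f(v+z,w)-f(v,w)\big)\frac{\kappa(t,v,w,z)}{|z|^{d+\alpha}}\,dz\,,
$$
with H\"older continuous coefficients and a non-linear, possibly unbounded drift. We prove matching upper and lower small-time bounds of the fundamental solution for all $\alpha\in(0,2)$, in all dimensions, and for chains of any length.
\end{abstract}

\maketitle

\section{Introduction}

In kinetic models the noise acts on the velocity only, and it reaches the position through the drift. More generally, a noise may be passed along a chain of $n$ differential equations. For Brownian noise, two-sided estimates of the transition density of such a chain with non-linear drift were proved by Delarue and Menozzi \cite{DM}; see \cite{CMPZ} for rougher kinetic equations. For stable noise that acts on all coordinates, sharp estimates are known too \cite{CZ}, \cite{GS}, \cite{MZ}.

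We study the problem that combines the two difficulties. The model case is
\begin{equation}\label{sde}
dX^1_t=b_1(t,X_t)\,dt+\Sigma(t,X_{t-})\,dZ_t\,,\qquad
dX^i_t=\big(X^{i-1}_t+b_i(t,X^i_t,\dots,X^n_t)\big)\,dt\,,
\end{equation}
where $2\le i\le n$ and $Z$ is an isotropic $\alpha$-stable process in $\R^d$. The continuous matrix $\Sigma$ is bounded together with its inverse, and H\"older continuous in space.

Huang and Menozzi \cite{HM} obtained weak uniqueness for equations of this kind under restrictions on the dimension, and density bounds for scalar tempered noise. Marino and Menozzi \cite{MM} proved weak well-posedness and integral estimates of Krylov type for chains with H\"older drift. Sharp pointwise bounds were found only recently, for $n=2$, $b=0$ and a jump kernel independent of time and state, by Hou and Zhang \cite{HZ} and, if $d=1$, by Grube \cite{Gr}. Variable coefficients are left for future work in \cite{HZ}. Auscher and Niebel \cite{AN} then proved sharp upper bounds for kinetic equations with rough symmetric non-local diffusion. The generator of \eqref{sde} is in general not of that form.

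We give sharp two-sided small-time estimates for all $n$, $d$ and $\alpha\in(0,2)$, with variable jump kernel and non-linear drift. The density is comparable with the weight of the controls that consist of $n$ impulses and steer the deterministic system close to the target (Theorem~\ref{thm:2}). For $n=2$ we compute this weight. It depends on how close the forward path from the starting point comes to the backward path from the target (Theorem~\ref{thm:3}). As far as we know, this is new already for the Langevin equation with additive stable noise and a non-linear Lipschitz force. In contrast to the Gaussian and the non-degenerate cases, the estimate is not the driftless one recentred along the flow (Remark~\ref{rem:ex}).

Our starting point is the method of Szczypkowski \cite[Lemmas~4.1 and~4.2]{S}, see also \cite{CZ}. One factors a fixed L\'evy kernel out of all the frozen kernels. One then detects a cancellation by subtracting the kernel frozen at the starting point, whose integral is known. In \cite{S} this improves the regularity of non-degenerate heat kernels. Here it makes the parametrix series converge, although the available pointwise majorant of the frozen kernel has unbounded mass as time tends to zero (Lemma~\ref{lem:cancel}). We also borrow the freezing along the backward flow from \cite{DM}, the time-dependent truncation of jumps from \cite{KKS}, and the uniqueness argument from \cite{BP}. The main new ingredient is Proposition~\ref{prop:geom}, which shows that, for the non-linear system, $n+1$ jumps can be replaced by $n$ jumps at a bounded cost.

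\section{The setting and main results}

Let $d,n\in\mathbb N$, $N=nd$ and $\alpha\in(0,2)$. We write $x=(x_1,\dots,x_n)\in\R^N$ with $x_i\in\R^d$, and for $z\in\R^d$, $t\ge0$ we put
$$
Ax=(0,x_1,\dots,x_{n-1})\,,\qquad Bz=(z,0,\dots,0)\,,\qquad F(t,x)=Ax+b(t,x)\,.
$$
The operator is
$$
\LL_tf(x)=\langle F(t,x),\nabla f(x)\rangle+\int_{\R^d}\big(f(x+Bz)-f(x)-\ind_{|z|<1}\langle Bz,\nabla f(x)\rangle\big)\frac{\kappa(t,x,z)}{|z|^{d+\alpha}}\,dz\,.
$$
The function $\kappa$ is Borel, continuous in $(t,x)$ for each $z$, and for some $\beta\in(0,1]$,
\begin{gather}
0<\kappa_0\le\kappa(t,x,z)\le\kappa_1\,,\label{a1}\\
\int_{r<|z|<r'}z\,\kappa(t,x,z)|z|^{-d-\alpha}dz=0\,,\qquad 0<r<r'<\infty\,,\label{a2}\\
|\kappa(t,x,z)-\kappa(t,y,z)|\le\kappa_2|x-y|^\beta\,.\label{a3}
\end{gather}
Condition \eqref{a2} is the one used in \cite{HZ}. It holds if $\kappa$ is even in $z$, in particular for \eqref{sde}. The drift $b=(b_1,\dots,b_n)$ is continuous, $\sup_t|b(t,0)|<\infty$, and for some $\beta_{ij}\in(0,1]$,
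\begin{equation}\label{a4}
|b_i(t,x)-b_i(t,y)|\le\kappa_2\sum_{j=i}^n\big(|x_j-y_j|^{\beta_{ij}}+|x_j-y_j|\big)\,,\qquad
\beta_{ij}>\frac{1+\alpha(i-2)}{1+\alpha(j-1)}\,.
\end{equation}
The last inequality describes the whole range in which $b$ is subcritical for the scaling of the equation. These assumptions are in force throughout.

A solution of the martingale problem started at time $s$ is the law of a c\`adl\`ag process $(X_t)_{t\ge s}$ such that $f(X_t)-\int_s^t\LL_rf(X_r)\,dr$ is a martingale for every $f\in C_c^2(\R^N)$. For $\lambda>0$ let
$$
\T_\lambda x=\big(\lambda^{1/\alpha+i-1}x_i\big)_{i=1}^n\,,\qquad |x|_\lambda=|\T_\lambda^{-1}x|\,,\qquad Q=\frac{nd}{\alpha}+\frac{dn(n-1)}2\,,
$$
so that $\det\T_\lambda=\lambda^Q$. We always write $\tau=t-s$.

\begin{defn}
A \emph{trajectory} on $[s,t]$ with impulses $z_1,\dots,z_j\in\R^d$ at times $r_1,\dots,r_j\in(s,t)$ is a solution of
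$$
\phi(r)=\phi(s)+\int_s^rF(u,\phi(u))\,du+\sum_{i:\,r_i\le r}Bz_i\,.
$$
It is \emph{free} if $j=0$. Trajectories exist by Peano's theorem, and need not be unique.
\end{defn}

Let $\mathcal Z(s,x;t,y)$ be the set of those $(\br,\bz)$, with $s<r_1<\dots<r_n<t$ and $\bz\in(\R^d)^n$, for which some trajectory with these $n$ impulses satisfies $\phi(s)=x$ and $|\phi(t)-y|_\tau\le1$. This set is relatively closed by the Arzel\`a--Ascoli theorem. Our \emph{bound function} is
\begin{equation}\label{ups}
\Upsilon(s,x;t,y)=\tau^{-Q}\int_{\mathcal Z(s,x;t,y)}\ \prod_{i=1}^n\frac{dr_i\,dz_i}{(\tau^{1/\alpha}+|z_i|)^{d+\alpha}}\,.
\end{equation}

The constants in the following theorems are understood as in Definition~\ref{def:const}.

\begin{theorem}\label{thm:1}
The martingale problem is well posed and its solution is a Markov process. For $0<\tau\le1$ it has a transition density $p^\kappa(s,x;t,y)$, and there are constants $c,\zeta>0$ such that
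$$
|p^\kappa(s,x;t,y)-p^\kappa(s,x';t,y')|\le c\,\tau^{-Q}\big(|x-x'|_\tau+|y-y'|_\tau\big)^\zeta\,.
$$
\end{theorem}

\begin{theorem}\label{thm:2}
There are constants $c,T>0$ such that for all $0<\tau\le T$ and $x,y\in\R^N$,
$$
c^{-1}\Upsilon(s,x;t,y)\le p^\kappa(s,x;t,y)\le c\,\Upsilon(s,x;t,y)\,.
$$
\end{theorem}

\begin{theorem}\label{thm:3}
Let $n=2$. There is a constant $T>0$ such that for all $0<\tau\le T$, $x,y\in\R^{2d}$ and all free trajectories $\gamma,\tilde\gamma$ with $\gamma(s)=x$, $\tilde\gamma(t)=y$,
$$
p^\kappa(s,x;t,y)\asymp\tau^{-d-2d/\alpha}\big(1+|y-\gamma(t)|_\tau\big)^{-1-d-\alpha}
\Big(1+\min_{s\le r\le t}\frac{|\gamma_2(r)-\tilde\gamma_2(r)|}{\tau^{1+1/\alpha}}\Big)^{1-d-\alpha}.
$$
\end{theorem}

By Theorem~\ref{thm:2} and the Chapman--Kolmogorov equation, two operators with the same drift have comparable transition probabilities on every bounded time interval. If $b=0$ and $\kappa\equiv\kappa_0$, all the functions above are self-similar. Hence, for $b=0$ and general $\kappa$, both two-sided estimates hold for almost every $y$ with any finite $T$, and with constants depending also on $T$. For $b=0$ and $\kappa=\kappa(z)$, Theorem~\ref{thm:3} gives the two-sided bound of \cite{HZ}.

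\begin{remark}\label{rem:ex}
Let $n=2$, $b(t,x)=(-x_1,0)$ and $s=0$, and fix $t\le T$. The free trajectory from $x=0$ is zero, as it is for $b=0$. Take $y=(v,(e^t-1)v)$. Then $\tilde\gamma_2(0)=0$, so $p^\kappa(0,0;t,y)$ is of order $|v|^{-1-d-\alpha}$ as $|v|\to\infty$. For $b=0$ the order at the same points is $|v|^{-2d-2\alpha}$.
\end{remark}

\begin{defn}\label{def:const}
Unless stated otherwise, constants depend only on $d,n,\alpha,\kappa_0,\kappa_1,\kappa_2,\beta$ and $(\beta_{ij})$. The value of $c$ may change from line to line, and $f\asymp g$ means $c^{-1}g\le f\le cg$.
\end{defn}

\section{Preliminaries}

Note that $|x|_\lambda$ decreases in $\lambda$, that $|x|\le\lambda^{1/\alpha}|x|_\lambda$ for $\lambda\le1$, and that $\lambda\T_\lambda^{-1}A\T_\lambda=A$. Let $\delta>0$ be the least of the numbers $1$, $\beta/\alpha$ and $\beta_{ij}(1/\alpha+j-1)-(1/\alpha+i-2)$, $i\le j$. By \eqref{a3} and \eqref{a4} there is a constant $\kappa_3$ such that for all $\lambda\in(0,1]$,
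\begin{equation}\label{H}
\lambda|b(t,x)-b(t,y)|_\lambda+|\kappa(t,x,z)-\kappa(t,y,z)|\le\kappa_3\lambda^\delta\big(1+|x-y|_\lambda\big)\,.
\end{equation}
From now on we use \eqref{a3} and \eqref{a4} only through \eqref{H} and the fact that $b_i$ does not depend on $x_1,\dots,x_{i-1}$. We fix
$$
\eta=\frac{\delta}{2N+6}\le\frac18\,,\qquad \vartheta=\alpha\eta\,,\qquad m=n(d+\alpha)\,,\qquad \ell(u)=u^{1/\alpha-\eta}\,.
$$
We let $\nu(z)$ be the probability density on $\R^d$ proportional to $(1+|z|)^{-d-\alpha}$.

\begin{remark}\label{rem:scal}
Let $\tau\le1$. By \eqref{a2}, the process $\T_\tau^{-1}X_{s+\tau u}$, $u\ge0$, solves the martingale problem with coefficients $\tau\T_\tau^{-1}b(s+\tau u,\T_\tau x)$ and $\kappa(s+\tau u,\T_\tau x,\tau^{1/\alpha}z)$. They satisfy \eqref{a1}, \eqref{a2}, and \eqref{H} with $\kappa_3\tau^\delta$ in place of $\kappa_3$. The density and $\Upsilon$ are both multiplied by $\tau^Q$. Thus any estimate in our theorems may be reduced to $s=0$, $t=1$.
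\end{remark}

\begin{lemma}\label{lem:traj}
Let $\tau\le\lambda\le1$ and let $D$ be the difference of two free trajectories on $[s,t]$. For all $r,r'\in[s,t]$,
$$
1+|D(r)|_\lambda\le c\big(1+|D(r')|_\lambda\big)\,,\qquad
|D(r)-e^{(r-r')A}D(r')|_\lambda\le c\lambda^\delta\big(1+|D(r')|_\lambda\big)\,.
$$
\end{lemma}
\begin{proof}
We have $\lambda|AD|_\lambda\le|D|_\lambda$ and, by \eqref{H}, $\lambda|\dot D-AD|_\lambda\le\kappa_3\lambda^\delta(1+|D|_\lambda)$. Gronwall's lemma gives the first inequality, and variation of constants gives the second.
\end{proof}

The free trajectories on $[0,\infty)$ that pass through $y$ at time $t$ form a non-empty compact subset of $C([0,\infty);\R^N)$, which is upper semicontinuous in $(t,y)$. By the Kuratowski--Ryll-Nardzewski theorem we can select one of them, $\gamma_{t,y}$, as a Borel function of $(t,y)$.

We turn to the frozen kernels. Let $\tau\le1$ and let $\KK\colon(0,1)\times\R^d\to[\kappa_0,\kappa_1]$ be Borel, with each $\KK(u,\cdot)$ satisfying \eqref{a2}. Define
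$$
\psi^\KK_\tau(\xi)=\int_0^1\!\int_{|z|\le\tau^{-\eta}\ell(u)}\Big(1-e^{i\langle\xi,e^{uA}Bz\rangle}+i\langle\xi,e^{uA}Bz\rangle\Big)\frac{\KK(u,z)}{|z|^{d+\alpha}}\,dz\,du\,,\qquad\xi\in\R^N.
$$

\begin{lemma}\label{lem:G}
The law with characteristic function $\exp(-\psi_\tau^\KK)$ has a smooth density $G_\tau^\KK$. For all $k,l,\Lambda$, uniformly in $\tau$, $\KK$ and $\KK'$,
\begin{gather}
|\nabla^kG^\KK_\tau(w)|\le c_{k,l}(1+\tau^\eta|w|)^{-l}\,,\qquad \int|w|G^\KK_\tau(w)\,dw\le c\tau^{-\eta}\,,\label{G1}\\
\|G_\tau^\KK-G_\tau^{\KK'}\|_\infty\le c\|\KK-\KK'\|_\infty\,,\label{G2}\\
\inf_{|w|\le\Lambda}G_\tau^\KK(w)\ge c_\Lambda>0\,.\label{G3}
\end{gather}
\end{lemma}
\begin{proof}
As in \cite{S}, we factor out a fixed kernel. With $a=2^{-1/\alpha}$ let
$$
\psi_0(\xi)=\kappa_0\int_{1/2}^1\int_{|z|\le a}\big(1-\cos\langle\xi,e^{uA}Bz\rangle\big)|z|^{-d-\alpha}dz\,du\,.
$$
We have $\langle\xi,e^{uA}Bz\rangle=\langle P_\xi(u),z\rangle$ with $P_\xi(u)=\sum_iu^{i-1}\xi_i/(i-1)!$. By homogeneity and compactness, $\int_{1/2}^1|P_\xi|^\alpha du\asymp|\xi|^\alpha$, so $\psi_0(\xi)\ge c^{-1}|\xi|^\alpha-c$. The derivatives of $\psi_0$ grow at most linearly. Hence $e^{-\psi_0}$ is the characteristic function of a Schwartz density $G_0$.

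Now $G_\tau^\KK=G_0*\mu$, where $\mu$ is the centred infinitely divisible law with exponent $\psi_\tau^\KK-\psi_0$. Under $\mu$ the cumulants of $\tau^\eta w$ of order $k\ge2$ are bounded by $c_k\tau^{k\eta}\int_{|z|\le\tau^{-\eta}}|z|^{k-d-\alpha}dz\le c_k$. So all moments of $\tau^\eta w$ are bounded. Since $1+\tau^\eta|w|\le(1+|w-v|)(1+\tau^\eta|v|)$, we get \eqref{G1}.

By \eqref{a2} the linear term in $\psi_\tau^\KK$ can be dropped for $|z|>1$. Therefore
$$
\big|e^{-\psi_\tau^\KK}-e^{-\psi_\tau^{\KK'}}\big|\le e^{-\psi_0}|\psi_\tau^\KK-\psi_\tau^{\KK'}|\le c\|\KK-\KK'\|_\infty(1+|\xi|^2)e^{-\psi_0}\,,
$$
which gives \eqref{G2}. For the same reason $|\psi_\tau^\KK-\psi_0|\le c|\xi|^{\alpha/2}$ for $|\xi|\le1$, so the laws $\mu$ are uniformly tight.

For \eqref{G3} it remains to see that $G_0>0$ everywhere. Write $G_0=G_1*\pi$, where $\pi$ is the compound Poisson law of the jumps with $a/2<|z|\le a$. The density $G_1$ has a positive integrable Fourier transform, so it is positive near $0$. The support of $\pi$ contains all finite sums of vectors $e^{uA}Bz$ with $1/2\le u\le1$ and $a/2\le|z|\le a$. Thus it contains the linear span of the spaces $e^{uA}B\R^d$, which is $\R^N$.
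\end{proof}

A \emph{kernel} is a Borel function $h(s,x;t,y)$ defined for $0<\tau\le1$. Let $W=1+|y-\gamma_{s,x}(t)|$, with the Euclidean norm. For $l\in\{0,m\}$ we denote by $\|h\|_l$ the least common upper bound of
$$
\int|h|W^l\,dy\,,\qquad\int|h|W^l\,dx\,,\qquad\tau^Q|h|W^l\,.
$$
Given kernels $h_0,\dots,h_j$, times $s=r_0<r_1<\dots<r_{j+1}=t$ and $z_1,\dots,z_j\in\R^d$, let
\begin{equation}\label{I}
I(x,y)=\int\prod_{i=0}^jh_i(r_i,v_i+Bz_i;r_{i+1},v_{i+1})\,dv_1\dots dv_j\,,
\end{equation}
where $v_0=x$, $v_{j+1}=y$ and $z_0=z_{j+1}=0$.

\begin{lemma}\label{lem:conv}
Let $\tau\le1$, and let $\phi$ be a trajectory with impulses $z_i$ at times $r_i$ and $\phi(s)=x$. Then
$$
|I(x,y)|\le c^{j+1}\tau^{-Q}\big(1+|y-\phi(t)|\big)^{-l}\prod_i\|h_i\|_l\,.
$$
If all $z_i=0$, then also $\int|I|W^ldx$ and $\int|I|W^ldy$ are at most $c^{j+1}\prod_i\|h_i\|_l$.
\end{lemma}
\begin{proof}
Let $W_i$ be the value of $W$ at the argument of $h_i$, and let $e_i=1+|v_i+Bz_i-\phi(r_i)|$. Lemma~\ref{lem:traj} with $\lambda=1$ gives $e_{i+1}\le W_i+ce_i\le cW_ie_i$. Hence $1+|y-\phi(t)|\le c^{j+1}\prod_iW_i$. Taking $\phi=\gamma_{s,x}$ and integrating successively proves the second statement.

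For the first, choose $k$ with $r_{k+1}-r_k\ge\tau/(j+1)$ and bound $|h_k|W_k^l$ by $(j+1)^Q\tau^{-Q}\|h_k\|_l$. Then integrate in $v_k,v_{k-1},\dots,v_1$ and in $v_{k+1},\dots,v_j$, in this order.
\end{proof}

\section{Estimates -- part I}

Here we construct the density. For a free trajectory $\gamma$ let $\KK[\gamma](u,z)=\kappa(t-\tau u,\gamma(t-\tau u),\tau^{1/\alpha}z)$. The zero order approximation and its companion frozen at the starting point are
\begin{align*}
p^0(s,x;t,y)&=\tau^{-Q}\,G_\tau^{\KK[\gamma_{t,y}]}\big(\T_\tau^{-1}e^{\tau A}(\gamma_{t,y}(s)-x)\big)\,,\\
\tilde p(s,x;t,y)&=\tau^{-Q}\,G_\tau^{\KK[\gamma_{s,x}]}\big(\T_\tau^{-1}(y-\gamma_{s,x}(t))\big)\,.
\end{align*}
Clearly $\int p^0dx=1$ and $\int\tilde p\,dy=1$. We put
$$
R=1+|y-\gamma_{s,x}(t)|_\tau\,,\qquad\rho=\tau^{N\eta-Q}(1+\tau^\eta R)^{-m-N-1}\,.
$$
By Lemma~\ref{lem:traj}, $R\asymp1+|x-\gamma_{t,y}(s)|_\tau$. Since $W\le1+\tau^{1/\alpha}R\le 1+\tau^\eta R$, we have $\|\rho\|_m\le c$.

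Estimate \eqref{G1} alone gives only $\int p^0dy\le c\tau^{-N\eta}$, which is not enough for the jumps removed by the truncation. The next lemma removes this loss.

\begin{lemma}\label{lem:cancel}
We have $|p^0-\tilde p|\le c\tau^\vartheta\rho$ and $\|p^0\|_m\le c$.
\end{lemma}
\begin{proof}
Let $w^0$ and $\tilde w$ be the arguments of $G_\tau$ in $p^0$ and $\tilde p$. We apply Lemma~\ref{lem:traj} to $\gamma_{t,y}-\gamma_{s,x}$, and \eqref{H}, both with $\lambda=\tau$. This gives
$$
1+|w^0|\asymp1+|\tilde w|=R\,,\qquad|w^0-\tilde w|+\|\KK[\gamma_{t,y}]-\KK[\gamma_{s,x}]\|_\infty\le c\tau^\delta R\le c\tau^{\delta-\eta}(1+\tau^\eta R)\,.
$$
Let $l=m+N+1$. By \eqref{G1} and \eqref{G2},
$$
\tau^Q|p^0-\tilde p|\le c\min\big\{\tau^{\delta-\eta}(1+\tau^\eta R),\,(1+\tau^\eta R)^{-2l-1}\big\}\le c\tau^{(\delta-\eta)/2}(1+\tau^\eta R)^{-l}\,.
$$
The first claim follows, because $(\delta-\eta)/2-N\eta=5\eta/2\ge\vartheta$. Subtracting $\int\tilde p\,dy=1$ we get $|\int p^0dy-1|\le c\tau^\vartheta$, so $\|p^0\|_0\le c$. Finally, $(1/\alpha-\eta)m\ge N\eta$, hence $W^m\le c+c\tau^{N\eta}(\tau^\eta R)^m$. By \eqref{G1} this yields $p^0W^m\le c(p^0+\rho)$.
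\end{proof}

Let $q=(\partial_s+\LL_s)p^0$, where $\LL_s$ acts on $x$. For a kernel $h$ let
$$
Kh(s,x;t,y)=\int h(s,x+Bz;t,y)\,\nu(z)\,dz\,.
$$

\begin{lemma}\label{lem:q}
There is a kernel $q^\flat\ge0$ with $\|\tau^{1-\vartheta}q^\flat\|_m\le c$ such that $|q|\le q^\flat+cKp^0$. In particular, $\|\tau^{1-\vartheta}q\|_0\le c$.
\end{lemma}
\begin{proof}
Fix $t,y$ and write $\gamma=\gamma_{t,y}$. By a change of variables, $p^0=g_s(e^{\tau A}(\gamma(s)-x))$, where the density $g_s$ has characteristic exponent
$$
\int_s^t\!\int_{|z|\le\ell(t-r)}\Big(1-e^{i\langle\xi,e^{(t-r)A}Bz\rangle}+i\langle\xi,e^{(t-r)A}Bz\rangle\Big)\frac{\kappa(r,\gamma(r),z)}{|z|^{d+\alpha}}\,dz\,dr\,.
$$
Put $\Delta_zp^0=p^0(x+Bz)-p^0(x)-\langle Bz,\nabla_xp^0\rangle$. We differentiate the Fourier inversion formula in $s$ and use $\partial_s[e^{\tau A}(\gamma(s)-x)]=e^{\tau A}(Ax+b(s,\gamma(s)))$. This gives
\begin{equation}\label{frozen}
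\partial_sp^0+\langle Ax+b(s,\gamma(s)),\nabla_xp^0\rangle+\int_{|z|\le\ell(\tau)}\Delta_zp^0\,\frac{\kappa(s,\gamma(s),z)}{|z|^{d+\alpha}}\,dz=0\,.
\end{equation}
Therefore, by \eqref{a2},
\begin{align*}
q={}&\langle b(s,x)-b(s,\gamma(s)),\nabla_xp^0\rangle+\int_{|z|\le\ell(\tau)}\Delta_zp^0\,\frac{\kappa(s,x,z)-\kappa(s,\gamma(s),z)}{|z|^{d+\alpha}}\,dz\\
&+\int_{|z|>\ell(\tau)}\big(p^0(x+Bz)-p^0(x)\big)\frac{\kappa(s,x,z)}{|z|^{d+\alpha}}\,dz=:{\rm I}_1+{\rm I}_2+{\rm I}_3\,.
\end{align*}
A jump $|z|\le\ell(\tau)$ shifts the argument of $G_\tau$ by at most $c\tau^{-\eta}$. So \eqref{G1} gives $|\Delta_zp^0|\le c_l\tau^{-Q-2/\alpha}|z|^2(1+\tau^\eta R)^{-l}$ for every $l$. With \eqref{H} we obtain
$$
|{\rm I}_1|+|{\rm I}_2|\le c\,\tau^\delta R\,\tau^{-1-(2-\alpha)\eta}\,\tau^{-Q}(1+\tau^\eta R)^{-m-N-2}\le c\tau^{-1+\vartheta+\delta-(N+3)\eta}\rho\le c\tau^{\vartheta-1}\rho\,.
$$
Next, $\int_{|z|>\ell(\tau)}|z|^{-d-\alpha}dz=c\tau^{\vartheta-1}$. Thus $|q|\le q^\flat+cKp^0$ with
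$$
q^\flat=c\tau^{\vartheta-1}(\rho+p^0)+c\int_{\ell(\tau)<|z|\le1}p^0(s,x+Bz;t,y)\,|z|^{-d-\alpha}dz\,.
$$
By Lemma~\ref{lem:traj}, a shift of $x$ by at most $1$ changes $W$ by a bounded factor. The bound for $q^\flat$ now follows from Lemma~\ref{lem:cancel}. For the last claim note that $\|Kp^0\|_0\le\|p^0\|_0$.
\end{proof}

Let $(f\circledast g)(s,x;t,y)=\int_s^t\int f(s,x;r,v)g(r,v;t,y)\,dv\,dr$, and define
$$
p=\sum_{j\ge0}p^0\circledast q^{\circledast j}\,,\qquad p^\flat=\sum_{j\ge0}p^0\circledast(q^\flat)^{\circledast j}\,.
$$

\begin{proposition}\label{prop:param}
Both series converge absolutely, and
\begin{equation}\label{rem-est}
\|\tau^{-\vartheta}(p-p^0)\|_0\le c\,,\qquad\|p^\flat\|_m\le c\,.
\end{equation}
If $X$ solves the martingale problem started at time $s$ and $0<\tau\le1$, then $X_t$ has the density $y\mapsto\mathbb E\,p(s,X_s;t,y)$.
\end{proposition}
\begin{proof}
With $r_{j+1}=t$ we have
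$$
\int_{s<r_1<\dots<r_j<t}\ \prod_{i=1}^j(r_{i+1}-r_i)^{\vartheta-1}d\br=\frac{\Gamma(\vartheta)^j\,\tau^{j\vartheta}}{\Gamma(1+j\vartheta)}\,.
$$
The convergence and \eqref{rem-est} follow from this and Lemmas~\ref{lem:conv}, \ref{lem:cancel} and~\ref{lem:q}.

For a kernel $h$ write $h_{r,t}f(x)=\int h(r,x;t,y)f(y)\,dy$. Let $f\in C_c^2(\R^N)$, $u(r,x)=p^0_{r,t}f(x)$ and $t'<t$. By \eqref{G1} and \eqref{frozen}, $u$ is of class $C^{1,2}$ on $[s,t']\times\R^N$, and $u$ and these derivatives decay faster than any power of $|x|$. Since $F$ grows linearly, $u$ is an admissible test function by a cut-off argument. Thus
$$
\mathbb E\,u(t',X_{t'})=\mathbb E\,p^0_{s,t}f(X_s)+\int_s^{t'}\mathbb E\,q_{r,t}f(X_r)\,dr\,.
$$
Lemma~\ref{lem:cancel} and the moment bound in \eqref{G1} give
$$
|u(r,x)-f(\gamma_{r,x}(t))|\le c(t-r)^\vartheta\|f\|_\infty+c\,\ell(t-r)\|\nabla f\|_\infty\,.
$$
So $u(t',\cdot)\to f$ boundedly and locally uniformly as $t'\uparrow t$. Also $\mathbb Ef(X_{t-})=\mathbb Ef(X_t)$, because $r\mapsto\mathbb Ef(X_r)$ is continuous. We conclude that
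$$
\mathbb Ef(X_t)=\mathbb E\,p^0_{s,t}f(X_s)+\int_s^t\mathbb E\,q_{r,t}f(X_r)\,dr\,.
$$
Both sides are integrals of $f$ against finite signed measures, so the identity extends to bounded Borel $f$. We iterate it. After $j$ steps the remainder is at most $c^j\|f\|_\infty/\Gamma(1+j\vartheta)$, and we get $\mathbb Ef(X_t)=\mathbb E\,p_{s,t}f(X_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
We use three facts from \cite[Chapter~4]{EK}. A densely defined operator $\mathcal A$ on $C_0(E)$, with $E$ locally compact and separable, that satisfies the positive maximum principle has c\`adl\`ag martingale solutions in the one-point compactification of $E$ (Theorem~5.4). They stay in $E$ if $f_k\to1$ and $\mathcal Af_k\to0$ boundedly and pointwise for some $f_k$ in the domain (Theorem~3.8). If the initial law determines the one-dimensional distributions, then the solution is unique and Markov (Theorem~4.2).

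The first two apply to $\partial_t+\LL_t$ on $C_c^{1,2}([0,\infty)\times\R^N)$, with $f_k$ the dilations of a cut-off function, since $F$ grows linearly. The third applies by Proposition~\ref{prop:param}, used on consecutive unit intervals. So the problem is well posed and $p$ is a transition density.

For the continuity we may take $s=0$, $t=1$. For $0<\epsilon\le1/3$ let
$$
p_\epsilon(x,y)=\iint p^0(0,x;\epsilon,v)\,p(\epsilon,v;1-\epsilon,w)\,\tilde p(1-\epsilon,w;1,y)\,dv\,dw\,.
$$
The middle factor is bounded. By the Chapman--Kolmogorov equation, \eqref{rem-est} and Lemma~\ref{lem:cancel}, $|p(0,x;1,y)-p_\epsilon(x,y)|\le c\epsilon^\vartheta$ for all $x$ and almost all $y$. By \eqref{G1}, $|\nabla_xp^0|+|\nabla_y\tilde p|\le c\tau^{-a}\rho$ with $a=1/\alpha+n+N\eta$. So $p_\epsilon$ is Lipschitz with constant $c\epsilon^{-a}$. Consequently $p_\epsilon$ converges uniformly to a bounded version $p^\kappa$ of the density, and
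$$
|p^\kappa(0,x;1,y)-p^\kappa(0,x';1,y')|\le c\epsilon^\vartheta+c\epsilon^{-a}(|x-x'|+|y-y'|)\,.
$$
Optimizing in $\epsilon$ gives the result with $\zeta=\vartheta/(\vartheta+a)$.
\end{proof}

\section{Estimates -- part II}\label{sec:geom}

This section concerns the deterministic control system only. We begin with its linearization. Matrices of size $N\times N$ are divided into $d\times d$ blocks. Let $H(r)$, $r\in[0,1]$, be Borel and block upper triangular, with $\|H(r)\|\le\varepsilon_0$. Let
\begin{equation}\label{lin}
\dot Y=(A+H)Y\,,\qquad Y(0)={\rm Id}\,,\qquad M(r)=Y(1)Y(r)^{-1}B\,.
\end{equation}
The proof of the next lemma adapts two classical tools to matrices: P\'olya's factorization of a differential operator, and the recursion for B-splines.

\begin{lemma}\label{lem:lin}
If $\varepsilon_0=\varepsilon_0(d,n)$ is small enough, then the following hold.
\begin{enumerate}
\item[(a)] For distinct $r_1,\dots,r_n\in(0,1)$ we have $|\det(M(r_1),\dots,M(r_n))|\asymp\prod_{i<j}|r_i-r_j|^d$.
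\item[(b)] Let $r_0,\dots,r_n\in(0,1)$ be distinct and $a_i=\prod_{j\ne i}|r_i-r_j|^{-1}$. If $\sum_iM(r_i)z_i=0$, then $|z_j|/a_j\le c|z_i|/a_i$ for all $i,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first remove $H$. We have $Y(r)e^{-rA}={\rm Id}+O(\varepsilon_0)$. By the inverse function theorem, a matrix near the identity factors smoothly as a block upper triangular matrix times a block lower unipotent one. Hence $Y=UL$, where $U={\rm Id}+O(\varepsilon_0)$ is block upper triangular, $L$ is block lower unipotent, and both are Lipschitz in $r$. Then
$$
\dot LL^{-1}=U^{-1}(A+H)U-U^{-1}\dot U\,.
$$
The left side is strictly block lower triangular, and the right side vanishes below the first subdiagonal. So the only non-zero blocks are at the places $(k+1,k)$, and they equal $A_k=U_{k+1,k+1}^{-1}U_{kk}={\rm Id}+O(\varepsilon_0)$.

Let $M_k$ be the $k$-th block column of $L^{-1}$, and put $M_{n+1}=0$, $A_n={\rm Id}$. The first $k-1$ blocks of $M_k$ vanish, the $k$-th is ${\rm Id}$, and
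$$
\dot M_k=-M_{k+1}A_k\,,\qquad 1\le k\le n\,.
$$
Since $M=Y(1)M_1U_{11}^{-1}$, it suffices to prove the lemma for $M_1$. We may assume that the times increase.

We define $d\times d$ matrix-valued measures $\sigma_{j,k}$, supported in $[r_j,r_{j+k}]$ and of total mass ${\rm Id}$, by $\sigma_{j,0}={\rm Id}\,\delta_{r_j}$ and
\begin{gather*}
S_{j,k}(u)=(\sigma_{j,k-1}-\sigma_{j+1,k-1})([0,u])\,,\qquad C_{j,k}=\int_0^1A_kS_{j,k}\,du\,,\\
\sigma_{j,k}(du)=A_k(u)S_{j,k}(u)C_{j,k}^{-1}\,du\,.
\end{gather*}
Mark by a superscript $0$ the scalar objects obtained when all $A_k={\rm Id}$. In that case the recursion is the differentiation formula for B-splines \cite[Chapters~IX, X]{dB}: $S^0_{j,k}$ is the B-spline with knots $r_j,\dots,r_{j+k}$, it takes values in $[0,1]$, and its integral is $C^0_{j,k}=(r_{j+k}-r_j)/k$.

We claim that
\begin{equation}\label{C}
C_{j,k}=C^0_{j,k}\big({\rm Id}+O(\varepsilon_0)\big)\,,\qquad\|\sigma_{j,k}-\sigma^0_{j,k}{\rm Id}\|_{TV}=O(\varepsilon_0)\,,
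\end{equation}
uniformly in the times. Indeed, the second relation for $k-1$ gives $A_kS_{j,k}=S^0_{j,k}{\rm Id}+O(\varepsilon_0)$. Both functions vanish outside $[r_j,r_{j+k}]$, an interval of length $kC^0_{j,k}$. This gives \eqref{C} for $k$, and shows that $C_{j,k}$ is invertible.

Let $E_{j,k}=\int M_{k+1}\,d\sigma_{j,k}$. Then $E_{j,0}=M_1(r_j)$, and integration by parts gives
\begin{equation}\label{E}
E_{j,k-1}-E_{j+1,k-1}=\int_0^1M_{k+1}A_kS_{j,k}\,du=E_{j,k}C_{j,k}\,.
\end{equation}
The column operations \eqref{E} turn $(E_{1,0},\dots,E_{n,0})$ into $(E_{1,0},E_{1,1},\dots,E_{1,n-1})$, which is block lower unipotent. So the determinant of the former matrix has modulus $\prod_{1\le j<j+k\le n}|\det C_{j,k}|$. With \eqref{C} this proves (a).

For (b), note that $E_{0,n}=0$. Iterating \eqref{E} we get $\sum_i(-1)^iM_1(r_i)V_i=0$, where each $V_i$ is a sum of products of $n$ matrices $C_{j,k}^{-1}$, all with plus sign. By \eqref{C}, $V_i=V_i^0({\rm Id}+O(\varepsilon_0))$. In the scalar case \eqref{E} is the recursion for divided differences, so $V_i^0=n!\,a_i$. By (a), the solutions of $\sum_iM_1(r_i)z_i=0$ form a space of dimension $d$. They are therefore exactly $z_i=(-1)^iV_iv$ with $v\in\R^d$, and (b) follows.
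\end{proof}

We return to the non-linear system. Let $\tau\le T$, and rescale to $s=0$, $t=1$ as in Remark~\ref{rem:scal}. Then $|b(r,x)-b(r,y)|\le\varepsilon(1+|x-y|)$ with $\varepsilon=\kappa_3T^\delta$. Let $\bar b(r,\cdot)$ be the convolution of $b(r,\cdot)$ with a smooth probability density supported in the unit ball, and let $\bar F=Ax+\bar b$. We have $|\bar b-b|\le2\varepsilon$, and $D_x\bar b$ is block upper triangular with norm at most $c\varepsilon$. We take $T$ so small that $\|D_x\bar b\|\le\varepsilon_0$ and, by Gronwall's lemma,
\begin{equation}\label{close}
\sup_{[0,1]}|\phi-\bar\phi|\le1/2
\end{equation}
whenever $\phi$ and $\bar\phi$ are trajectories of $F$ and $\bar F$ that have the same impulses and agree at some time.

Fix $x$, and let $\Phi_\br(\bz)$ be the value at time $1$ of the trajectory of $\bar F$ started at $x$ with impulses $z_i$ at distinct times $r_i$. The number of impulses is arbitrary and the times need not be ordered.

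\begin{lemma}\label{lem:nonlin}
\begin{enumerate}
\item[(a)] For all $\bz,\bz'$ there is $H$ as in \eqref{lin} such that
$$
\Phi_\br(\bz)-\Phi_\br(\bz')=\sum_iM(r_i)(z_i-z_i')\,.
$$
In particular, $|\Phi_\br(\bz)-\Phi_\br(\bz')|\le c\sum_i|z_i-z_i'|$.
\item[(b)] Let $J$ be a set of $n$ indices, fix $z_i$ for $i\notin J$, and let $V=\prod_{i<j,\ i,j\in J}|r_i-r_j|^d$. Then $(z_i)_{i\in J}\mapsto\Phi_\br(\bz)$ is a diffeomorphism onto $\R^N$. Its Jacobian has modulus $\asymp V$, and its inverse is Lipschitz with constant $c/V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Between the impulses, the difference $D$ of two trajectories of $\bar F$ solves $\dot D=(A+H)D$, where $H(r)$ is the average of $D_x\bar b(r,\cdot)$ over the segment that joins them. This gives (a). Likewise $\Phi_\br$ is of class $C^1$ and $\partial_{z_i}\Phi_\br=M(r_i)$, with $H=D_x\bar b$ evaluated along the trajectory. Lemma~\ref{lem:lin}(a) gives the size of the Jacobian, and Cramer's rule bounds the inverse of the differential by $c/V$. By Hadamard's theorem, a $C^1$ map of $\R^N$ whose differential has a uniformly bounded inverse is a diffeomorphism onto $\R^N$.
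\end{proof}

Let $\Pi_j$ be the law of $\Phi_\br(\bz)$ when $r_1,\dots,r_j$ are uniform on $(0,1)$, $z_1,\dots,z_j$ have density $\nu$, and all are independent. We write $\Ball(y,r)$ for closed balls in $\R^N$ and put
$$
\NN_j(y)=\int(1+|y-w|)^{-m}\,\Pi_j(dw)\,.
$$

\begin{proposition}\label{prop:geom}
We have $\Pi_{j+1}\le c\,\Pi_j$ for all $j\ge n$. Moreover, for all $j\ge0$ and $y\in\R^N$,
\begin{equation}\label{NN}
\NN_j(y)\le c^{j+1}\NN_n(y)\,,\qquad\NN_n(y)\asymp\Pi_n(\Ball(y,1))\asymp\Upsilon(0,x;1,y)\,.
\end{equation}
\end{proposition}
\begin{proof}
We eliminate one impulse in the manner of Carath\'eodory's theorem on convex hulls. Number the $j+1$ impulses from $0$. Fix all the times and the impulses $z_{n+1},\dots,z_j$, and regard $\Phi=\Phi_\br$ as a function of $\bz=(z_0,\dots,z_n)$. With $a_i$ from Lemma~\ref{lem:lin}(b), the sets
$$
\Omega_i=\big\{\bz:\ |z_i|/a_i\le|z_k|/a_k\ \text{ for all }0\le k\le n\big\}\,,\qquad0\le i\le n\,,
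$$
cover $(\R^d)^{n+1}$. Fix $i$. By Lemma~\ref{lem:nonlin}(b), for each $\bz$ there is a unique $\bz'$ with $z_i'=0$ and $\Phi(\bz')=\Phi(\bz)$. If $\bz\in\Omega_i$, then Lemmas~\ref{lem:nonlin}(a) and~\ref{lem:lin}(b) give
$$
|z_k-z_k'|\le c\,a_k|z_i|/a_i\le c|z_k|\,,\qquad\text{hence}\qquad\nu(z_k)\le c\,\nu(z_k')\,.
$$
For fixed $z_i$, the map $(z_k)_{k\ne i}\mapsto(z_k')_{k\ne i}$ is one diffeomorphism from Lemma~\ref{lem:nonlin}(b) followed by the inverse of another with the same $V$. So its Jacobian has modulus $\asymp1$. For $f\ge0$ we obtain
$$
\int_{\Omega_i}f(\Phi(\bz))\prod_{k=0}^n\nu(z_k)\,dz_k\le c\int f(\Phi(\bz'))\prod_{k\ne i}\nu(z_k')\,dz_k'\,.
$$
On the right side the $i$-th impulse is absent. We integrate in the remaining variables and sum over $i$ to get $\Pi_{j+1}\le c(n+1)\Pi_j$.

This proves the first inequality in \eqref{NN} for $j\ge n$. For $j<n$ it follows from Lemma~\ref{lem:nonlin}(a), by restricting $n-j$ of the $n$ impulses to the unit ball.

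Next consider $2n$ impulses. With positive probability the last $n$ times are at distance at least $1/(2n)$ from each other. On this event we condition on all the times and on $z_1,\dots,z_n$. Let $w$ be the endpoint obtained when the last $n$ impulses vanish. By Lemma~\ref{lem:nonlin}(b), the values of these impulses that lead to $y$ are at most $c|y-w|$ in norm, and the Jacobian is bounded. So the conditional density of the endpoint at $y$ is at least $c^{-1}(1+|y-w|)^{-n(d+\alpha)}$. Since $w$ has law $\Pi_n$ and is independent of the last $n$ times,
$$
\NN_n(y)\,dy\le c\,\Pi_{2n}(dy)\le c\,\Pi_n(dy)\,.
$$
The function $\NN_n$ varies by a bounded factor on unit balls. Therefore
$$
\NN_n(y)\le c\,\Pi_n(\Ball(y,1/2))\le c\,\Pi_n(\Ball(y,3/2))\le c\,\NN_n(y)\,.
$$
By \eqref{ups} and \eqref{close}, a constant multiple of $\Upsilon(0,x;1,y)$ lies between $\Pi_n(\Ball(y,1/2))$ and $\Pi_n(\Ball(y,3/2))$.
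\end{proof}

\section{Estimates -- part III}

We now combine the two preceding sections.

\begin{proposition}\label{prop:up}
If $T$ is small enough, then $|p|\le c\,\Upsilon$ for $\tau\le T$.
\end{proposition}
\begin{proof}
Here we first rescale to $s=0$, $t=1$, and $p$ denotes the series built for the rescaled operator. Scaled back, it is a version of the original density by Proposition~\ref{prop:param}. We insert $|q|\le q^\flat+cKp^0$ into the series and group the terms by the number of factors $Kp^0$. This gives
$$
|p|\le\sum_{j\ge0}c^j\,p^\flat\circledast(Kp^\flat)^{\circledast j}\,.
$$
The $j$-th convolution is the integral of \eqref{I}, with all $h_i=p^\flat$, against $\prod_i\nu(z_i)\,dz_i\,dr_i$ over $0<r_1<\dots<r_j<1$. By Lemma~\ref{lem:conv}, \eqref{rem-est} and \eqref{close},
$$
I(x,y)\le c^{j+1}(1+|y-\Phi_\br(\bz)|)^{-m}\,.
$$
Hence, by \eqref{NN},
$$
|p(0,x;1,y)|\le\sum_{j\ge0}\frac{c^{j+1}}{j!}\,\NN_j(y)\le c\,\NN_n(y)\le c\,\Upsilon(0,x;1,y)\,.
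$$
\end{proof}

\begin{proposition}\label{prop:low}
If $T$ is small enough, then $p^\kappa(s,x;t,y)\ge c^{-1}\Upsilon(s,x;t,y)$ for $\tau\le T$, all $x$ and almost all $y$.
\end{proposition}
\begin{proof}
This time we do not rescale. Fix $s<t$ and split off a part of the jump kernel that does not depend on the state:
$$
\frac{\kappa(r,v,z)}{|z|^{d+\alpha}}=\frac{\kappa'(r,v,z)}{|z|^{d+\alpha}}+\frac{\kappa_0/2}{(\tau^{1/\alpha}+|z|)^{d+\alpha}}\,.
$$
The coefficient $\kappa'$ satisfies our assumptions with $\kappa_0/2$ in place of $\kappa_0$. Let $p'$ be the positive part of its parametrix series, which is a transition density. By \eqref{G3} and \eqref{rem-est}, for every $\Lambda$ there are $T_\Lambda,c_\Lambda>0$ such that
\begin{equation}\label{near}
p'(r,v;r',v')\ge c_\Lambda(r'-r)^{-Q}\qquad\text{if }\ r'-r\le T_\Lambda\ \text{ and }\ R(r,v;r',v')\le\Lambda\,.
\end{equation}

The split-off measure has mass $c/\tau$. Run the process with coefficient $\kappa'$ and add jumps $Bz$ at the points $(r,z)$ of an independent Poisson process with that jump intensity, restarting after each jump. The result solves the martingale problem for $\kappa$ \cite[Section~4.10]{EK}. We use uniqueness and keep only the event that exactly $n$ jumps are added in $(s,t)$. For almost every $y$ this yields
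\begin{equation}\label{meyer}
p^\kappa(s,x;t,y)\ge c^{-1}\int_{\mathcal Z(s,x;t,y)}I(x,y)\prod_{i=1}^n\frac{dr_i\,dz_i}{(\tau^{1/\alpha}+|z_i|)^{d+\alpha}}\,,
\end{equation}
where $I$ is \eqref{I} with $j=n$ and all $h_i=p'$. It remains to show that $I(x,y)\ge c^{-1}\tau^{-Q}$ on $\mathcal Z(s,x;t,y)$.

Let $\phi$ be a trajectory with the given impulses, $\phi(s)=x$ and $|\phi(t)-y|_\tau\le1$. Put $\tau_i=r_{i+1}-r_i$ and choose $k$ with $\tau_k\ge\tau/(n+1)$. We restrict the integral \eqref{I} to the set where
\begin{align*}
|v_{i+1}-\gamma_{r_i,v_i+Bz_i}(r_{i+1})|_{\tau_i}&\le1\qquad\text{for }0\le i<k\,,\\
|v_i+Bz_i-\gamma_{r_{i+1},v_{i+1}}(r_i)|_{\tau_i}&\le1\qquad\text{for }k<i\le n\,.
\end{align*}
This set has measure $c\prod_{i\ne k}\tau_i^Q$. On it, Lemma~\ref{lem:traj} shows that $R\le c$ at the argument of each $h_i$ with $i\ne k$.

Now apply Lemma~\ref{lem:traj} with $\lambda=\tau$, and recall that $|\cdot|_\tau\le|\cdot|_{\tau_i}$. Induction forward from $i=0$ and backward from $i=n+1$ gives $|v_i+Bz_i-\phi(r_i)|_\tau\le c$ for all $i$. Since $|\cdot|_{\tau_k}\le c|\cdot|_\tau$, we get $R\le c$ at the argument of $h_k$ as well. Let $\Lambda$ be the largest of these bounds. It does not depend on $T$, so we may require $T\le T_\Lambda$. Then \eqref{near} gives $I(x,y)\ge c^{-1}\tau_k^{-Q}\ge c^{-1}\tau^{-Q}$.
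\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Propositions~\ref{prop:up} and~\ref{prop:low} give the estimates for all $x$ and almost all $y$. The density $p^\kappa$ is continuous in $y$, and by \eqref{NN} $\Upsilon$ is comparable with a continuous function of $y$. So the estimates hold for all $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
We use the rescaled setting of Section~\ref{sec:geom}. By Theorem~\ref{thm:2} and \eqref{NN} we have to estimate $\Pi_2(\Ball(y,1))$. By \eqref{close} we may assume that $\gamma$ and $\tilde\gamma$ are trajectories of $\bar F$. Put
$$
D=\tilde\gamma-\gamma\,,\qquad R=1+|D(1)|\,,\qquad\Theta=1+\min_{[0,1]}|D_2|\,.
$$
Then $1+|D(r)|\asymp R$ on $[0,1]$. Decreasing $\varepsilon_0$ if necessary, every solution of $\dot E=(A+H)E$ satisfies
\begin{equation}\label{line}
|E_2(r)-E_2(r')-(r-r')E_1(r')|\le\tfrac14|r-r'|\,|E(r')|\,.
\end{equation}

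Suppose that $\Phi_\br(\bz)=y'\in\Ball(y,1)$, and let $u=|r_1-r_2|$. We claim that
\begin{equation}\label{zz}
1+u|z_1|\asymp1+|D_2(r_2)|\,,\qquad1+u|z_2|\asymp1+|D_2(r_1)|\,.
\end{equation}
By symmetry let $r_1<r_2$. Let $\phi$ be the controlled trajectory and let $\gamma'$ be the free trajectory of $\bar F$ ending at $y'$, so that $|\gamma'-\tilde\gamma|\le c$. On $[r_1,r_2)$, the difference $\phi-\gamma$ starts from $Bz_1$, and $\phi-\gamma'$ ends at $-Bz_2$. Moreover, $\phi_2(r_2)=\gamma_2'(r_2)$ and $\phi_2(r_1)=\gamma_2(r_1)$. So \eqref{line} gives \eqref{zz}.

Next we prove that
\begin{equation}\label{int}
\Pi_2(\Ball(y,1))\asymp R^{-d-\alpha}\int_0^1(1+|D_2(r)|)^{-d-\alpha}\,dr\,.
\end{equation}
If $u\ge1/4$, then by Lemma~\ref{lem:nonlin}(b) and \eqref{zz} the density of $\Phi_\br(\bz)$ on $\Ball(y,1)$ is at least $c^{-1}R^{-d-\alpha}(1+|D_2(r_1)|)^{-d-\alpha}$. Integration in $\br$ gives the lower bound.

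For the upper bound fix $\br$ and let $Z=\{\bz:\Phi_\br(\bz)\in\Ball(y,1)\}$. By the symmetry of the labels it suffices to consider the part of $Z$ where $|z_2|\ge|z_1|$. There $R\le c(1+|z_2|)$ by Lemma~\ref{lem:nonlin}(a), so $\nu(z_2)\le cR^{-d-\alpha}$. For $\bz,\bz'\in Z$ the same lemma gives
$$
\big|Y(r_2)Y(r_1)^{-1}B(z_1-z_1')+B(z_2-z_2')\big|\le c\,.
$$
Hence each section of $Z$ with $z_1$ fixed has bounded diameter. Taking the second component and using \eqref{line}, we also get $u|z_1-z_1'|\le c$. So the projection $Z_1$ of $Z$ to the variable $z_1$ has Lebesgue measure at most $cu^{-d}$.

If $|D_2(r_2)|$ exceeds a suitable constant, then \eqref{zz} gives $|z_1|\ge|D_2(r_2)|/(cu)$ on $Z_1$, and $\int_{Z_1}\nu\le cu^\alpha|D_2(r_2)|^{-d-\alpha}$. Otherwise we use $\int_{Z_1}\nu\le1$. In both cases $\int_{Z_1}\nu\le c(1+|D_2(r_2)|)^{-d-\alpha}$, and \eqref{int} follows.

Finally, let $|D_2|$ attain its minimum at $r_*$. By \eqref{line},
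$$
|r-r_*|\,|D_1(r_*)|\le3|D_2(r)|\,,\qquad|D_2(r)|\le|D_2(r_*)|+cR|r-r_*|\,.
$$
Since $R\asymp\Theta+|D_1(r_*)|$, we obtain $1+|D_2(r)|\asymp\Theta+R|r-r_*|$. We have $\Theta\le R$ and $d+\alpha>1$, so the integral in \eqref{int} is comparable with $R^{-1}\Theta^{1-d-\alpha}$. Scaling back completes the proof.
\end{proof}

\end{document}
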